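\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{examplenn}{Example}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\MI}[1]{\mathcal{J}({#1})}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Excess Cayley--Bacharach via Residues on a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Cayley--Bacharach theorem for plane curves can be traced to a fact about compact Riemann surfaces: the residues of a meromorphic one-form add up to zero. The purpose of this note is to show that the same fact gives a short and direct proof of the far more general theorem of Ein and Lazarsfeld \cite{EL}, which concerns sections of vector bundles with zeroes of arbitrary dimension.

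Here is the setting. Let $X$ be a smooth complex projective variety of dimension $n\ge 1$, carrying a vector bundle $E$ of rank $n$ and determinant $L$. Fix a section $s\in\Gamma(X,E)$ whose zero-scheme has ideal
\[
\frb\cdot I_Z \ \subseteq\ \OO_X, \qquad \frb+I_Z=\OO_X,
\]
where $Z$ is a non-empty reduced finite set. Nothing further is assumed about $\frb$. Denote by $\MI{\frb^n}$ the multiplier ideal of $\frb^n$; its definition is recalled in \S1.

\begin{theoremalpha}[{Ein--Lazarsfeld, \cite[Theorems B and C]{EL}}]\label{ThmA}
\hfill
\begin{enumerate}
\item[(i)] If a section of $\OO_X(K_X+L)\otimes\MI{\frb^n}$ vanishes on $Z-\{p\}$ for some $p\in Z$, then it vanishes at $p$.
\item[(ii)] Given any line bundle $A$ on $X$ and any partition $Z=Z_1\sqcup Z_2$, put
\begin{align*}
v_1 &= \dim\coker\Big(H^0(A)\lra H^0(A\otimes\OO_{Z_1})\Big),\\
v_2 &= \dim\frac{H^0\big(I_{Z_2}(K_X+L-A)\otimes\MI{\frb^n}\big)}{H^0\big(I_{Z}(K_X+L-A)\otimes\MI{\frb^n}\big)}.
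\end{align*}
Then $v_2\le v_1$.
\end{enumerate}
\end{theoremalpha}

\noi For $\frb=\OO_X$, statement (i) is due to Griffiths and Harris \cite{GH1}, and (ii) in essence to Tan and Viehweg \cite{TV}. When $\frb$ defines a smooth subvariety $W$ of dimension $w$, blowing up $W$ shows that $\MI{\frb^n}=I_W^{w+1}$, and (i) becomes \cite[Theorem A]{EL}. Smooth excess loci had been treated earlier by Li \cite{Li} under a splitting hypothesis, by means of the virtual residues of \cite{CL}.

Ein and Lazarsfeld pass to a log resolution of $\frb$ and there invoke the theorems of Griffiths--Harris and Tan--Viehweg. The weight of the argument therefore falls on those results. As presented in \cite[\S1 and Appendix A]{EL}, they rest on the Koszul resolution of $\OO_Z$, and on the identification of an $n$-fold connecting homomorphism by Grothendieck--Verdier duality. The analytic alternative \cite[Chapter 5]{GH2} goes through Grothendieck residues and their Dolbeault representatives.

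The proof given here does not assume the case $\frb=\OO_X$, and it involves no complexes, higher cohomology, duality or multidimensional residues. Beyond the definition of $\MI{\frb^n}$, it uses only Bertini's theorem, the adjunction formula, and the residue theorem on a curve. Its model is the following traditional argument (compare \cite[Part I]{EGH}).

\begin{examplenn}
Let $Z\subseteq\PP^2$ be the transverse intersection of curves $\{f_1=0\}$ and $\{f_2=0\}$ of degrees $d_1$ and $d_2$, and suppose that $C=\{f_1=0\}$ is smooth. If $h$ has degree $d_1+d_2-3$, then $h/f_2$ is a meromorphic section of $\OO_C(d_1-3)=\OO_C(K_C)$. Its poles are simple, and they occur exactly at the points of $Z$ where $h\neq0$. There cannot be just one such point. \qed
\end{examplenn}

A section of an arbitrary bundle has no components that one could set equal to zero. However the curve in the Example is also the locus where $s=(f_1,f_2)$ is proportional to $t=(0,1)$, and this description does generalize. We take a general section $t$ of a positive twist of $E$, and let $C$ be the curve along which $s$ and $t$ are proportional. On $C$ one has the ratio $t/s$, and the point is that
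\[
h\cdot (t/s)^{n-1}
\]
is a one-form. The multiplier ideal condition on $h$ prevents it from having poles over the zeroes of $\frb$, and its poles over $Z$ are at worst simple. Summing residues gives:

\begin{theoremalpha}\label{ThmB}
There are linear isomorphisms
\[
r_p:\OO_X(K_X+L)|_p\lra\CC \qquad (p\in Z)
\]
such that
\[
\sum_{p\in Z} r_p\big(h(p)\big)\ =\ 0
\]
for every $h\in\Gamma\big(X,\OO_X(K_X+L)\otimes\MI{\frb^n}\big)$.
\end{theoremalpha}

\noi Both parts of Theorem \ref{ThmA} follow by linear algebra. Theorem \ref{ThmB} is a qualitative form of the residue theorem of \cite[p.~731]{GH2} when $\frb=\OO_X$, and in general it is implicit in \cite{EL}. From \cite{EL} we also take the device of dividing $s$ by its divisorial zeroes on a resolution, and the use of a linear relation with all coefficients non-zero to express the Cayley--Bacharach property is familiar (compare \cite{GKR}). What appears to be new is the reduction to a curve, and the one-form that it carries.

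With little change the argument applies to degeneracy loci. Let $V$ and $E$ now be bundles of ranks $e+1$ and $n+e$, put $L=\det E+\det V$, and consider a homomorphism $u:V^*\to E$ whose maximal minors generate an ideal $\frb\cdot I_Z$ as above. For $p\in Z$ the kernel $N_p\subseteq V^*|_p$ of $u(p)$ is then a line.

\begin{theoremalpha}\label{ThmC}
Given a partition $Z=Z_1\sqcup Z_2$, put
\begin{align*}
c_1&=\dim\coker\Big(H^0(S^{n-1}V)\lra\bigoplus_{p\in Z_1}S^{n-1}N_p^*\Big),\\
c_2&=\dim\frac{H^0\big(I_{Z_2}(K_X+L)\otimes\MI{\frb^n}\big)}{H^0\big(I_{Z}(K_X+L)\otimes\MI{\frb^n}\big)}.
\end{align*}
Then $c_2\le c_1$.
\end{theoremalpha}

\noi The case $\frb=\OO_X$ is \cite[Theorem 1.5 and Remark 1.8]{EL}, which goes back to Sun \cite{Sun}. Whether there is a version allowing excess degeneracies is left open in \cite[Remark 2.8]{EL}.

Theorems \ref{ThmA} and \ref{ThmB} are proved in full in \S1. Nothing there depends on \S2, which contains the proof of Theorem \ref{ThmC} and two remarks on weakening the hypotheses. All varieties are defined over $\CC$. We use additive notation for line bundles, and often denote a line bundle and its pull-back by the same letter.

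\section{Reduction to a Curve}

In this section we prove Theorem \ref{ThmB} and deduce Theorem \ref{ThmA} from it. We start by recalling the standard facts that will be used.

First, let $\mu:Y\to X$ be any log resolution of $\frb$, with $\frb\cdot\OO_Y=\OO_Y(-B)$. Then by definition \cite[\S9.2]{PAG}
\begin{equation}\label{DefMI}
\MI{\frb^n}\ =\ \mu_*\,\OO_Y(K_{Y/X}-nB).
\end{equation}

Next, let $G$ be a vector bundle on a smooth variety $Y$, generated by a finite-dimensional space $T$ of sections. Bertini's theorem states that the zero-scheme $C$ of a general member of $T$, if non-empty, is smooth of pure codimension $\operatorname{rank}G$.\footnote{The scheme $\{(y,t)\mid t(y)=0\}\subseteq Y\times T$ is a vector bundle over $Y$. Apply generic smoothness \cite[III.10.7]{Har} to its projection to $T$.} Its normal bundle is $G|_C$, so by adjunction
\begin{equation}\label{Adjunction}
K_C\ =\ (K_Y+\det G)|_C .
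\end{equation}

Finally, on a smooth projective curve, connected or not, the residues of a meromorphic one-form have sum zero.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Take a projective log resolution of $\frb$ that is an isomorphism near $Z$, and then blow up the points of $Z$. This gives a log resolution $\mu:Y\to X$, with $\frb\cdot\OO_Y=\OO_Y(-B)$. Write
\[
F_p=\mu^{-1}(p),\qquad F=\sum_{p\in Z}F_p,\qquad D=B+F.
\]
The zero-scheme of $\mu^*s$ is the divisor $D$. Hence $s$ determines an exact sequence of vector bundles
\begin{equation}\label{Sequence}
0\lra\OO_Y(D)\lra\mu^*E\lra Q\lra0,
\end{equation}
in which $Q$ has rank $n-1$ and determinant $L-D$.\footnote{If $n=1$ then $F_p=p$ and $Q=0$, and the curve $C$ below is $Y$ itself.}

\smallskip
\noi\textit{The curve.} Choose a line bundle $H$ on $X$ such that $E\otimes H$ is globally generated, and let $t\in\Gamma(X,E\otimes H)$ be general. In particular $t(p)\ne0$ for all $p\in Z$. Let $C\subseteq Y$ be the zero-scheme of the image of $\mu^*t$ in $Q\otimes H$.

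We claim that $C$ meets each $F_p$ in one reduced point. In fact, trivialize $H$ near $p$, and pick a local frame $e_1,\dots,e_n$ of $E$ with $e_n=t$. Then $s=\sum z_ie_i$, where the $z_i$ are local coordinates centered at $p$. The blow-up consists of the pairs $(z,\ell)$ with $\ell\subseteq\CC^n$ a line through $0$ containing $z$, and the fibre of $Q$ at such a pair is $\CC^n/\ell$. So over this neighborhood $C$ is defined by the condition $e_n\in\ell$. It lies in the chart where $\ell$ is spanned by $(x_1,\dots,x_{n-1},1)$, and since $e_n\equiv-\sum_{i<n} x_ie_i \pmod{\ell}$ its equations there are $x_1=\dots=x_{n-1}=0$. These cut out a reduced point $p'$ on $F_p=\PP^{n-1}$, as claimed.

The sections of $E\otimes H$ generate $Q\otimes H$. Thus by Bertini $C$ is a smooth projective curve, and
\[
F|_C\ =\ \sum_{p\in Z}p'.
\]
Along $C$, the section $\mu^*t$ takes values in the sub-bundle $\OO_Y(D)\otimes H$. In other words it defines a section
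\[
\tau\in\Gamma\big(C,\OO_C(D+H)\big),
\]
and $\tau(p')\neq0$ because $t(p)\ne 0$.

\smallskip
\noi\textit{The one-form.} Near $F$ one has $K_{Y/X}=(n-1)F$ and $B=0$. Therefore the divisor
\[
\Delta\ =\ K_{Y/X}-nD+F
\]
is zero near $F$, while away from $F$ it coincides with $K_{Y/X}-nB$. In view of \eqref{DefMI}, any section $h$ of $\OO_X(K_X+L)\otimes\MI{\frb^n}$ pulls back to a regular section $\tilde h$ of
\[
\mu^*(K_X+L)+\Delta\ =\ K_Y+L-nD+F,
\]
and $\tilde h(p')=h(p)$. On the other hand, \eqref{Adjunction} shows that on $C$
\begin{equation}\label{Key}
\begin{aligned}
K_C+F\ &=\ K_Y+(L-D)+(n-1)H+F\\
&=\ (K_Y+L-nD+F)\,+\,(n-1)(D+H).
\end{aligned}
\end{equation}
Consequently
\[
\eta\ =\ \tilde h|_C\cdot\tau^{n-1}\ \in\ \Gamma\Big(C,\ \OO_C\big(K_C+\textstyle\sum p'\big)\Big).
\]
That is, $\eta$ is a one-form on $C$ which is regular except for at worst simple poles at the points $p'$.

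The residue at $p'$ identifies the fibre of $\OO_C(K_C+F)$ at that point with $\CC$. As $\tau(p')\ne0$, the rule
\[
r_p(v)\ =\ \Res_{p'}\big(v\cdot\tau(p')^{n-1}\big)
\]
defines an isomorphism $\OO_X(K_X+L)|_p\to\CC$, which does not depend on $h$. By the residue theorem,
\[
\sum_{p\in Z} r_p\big(h(p)\big)\ =\ \sum_{p\in Z}\Res_{p'}(\eta)\ =\ 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Statement (i) is immediate from Theorem \ref{ThmB}. For (ii), consider the perfect pairing
\begin{gather*}
H^0\big(\OO_{Z_1}(K_X+L-A)\big)\times H^0\big(A\otimes\OO_{Z_1}\big)\lra\CC,\\
(g,a)\ \longmapsto\ \sum_{p\in Z_1}r_p\big(g(p)\,a(p)\big).
\end{gather*}
The image of $H^0\big(I_{Z_2}(K_X+L-A)\otimes\MI{\frb^n}\big)$ in the first factor has dimension $v_2$, and the image of $H^0(A)$ in the second has codimension $v_1$. Theorem \ref{ThmB}, applied to the products $h=ga$, says that these two subspaces are orthogonal. Hence $v_2\le v_1$.
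\end{proof}

\section{Degeneracy Loci and Other Variants}

We turn now to some extensions of the construction, beginning with the case of a bundle map $u:V^*\to E$.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $p\in Z$. If $u(p)$ had a kernel of dimension $\ge2$, all the maximal minors of $u$ would lie in $\mathfrak m_p^2$, whereas they generate $\mathfrak m_p$. So $u(p)$ has rank $e$, and in suitable frames near $p$
\begin{equation}\label{LocalForm}
u=\begin{pmatrix}\mathrm{Id}_e&0\\0&z\end{pmatrix},
\end{equation}
where $z$ is a column of $n$ local coordinates. The last vector in the frame of $V^*$ spans $N_p$.

Define $\mu:Y\to X$ and $D=B+F$ as in \S1. Locally on $Y$, the ideal $\OO_Y(-D)$ is generated by one of the maximal minors of $\mu^*u$, say $\det M$. After reordering rows,
\[
\mu^*u=\begin{pmatrix}M\\M'\end{pmatrix}=\begin{pmatrix}\mathrm{Id}\\M'M^{-1}\end{pmatrix}M,
\]
and $M'M^{-1}$ is regular by Cramer's rule. Hence the saturation of the image of $\mu^*u$ is a sub-bundle $S\subseteq\mu^*E$, and the determinant of the induced map $m:\mu^*V^*\to S$ has divisor $D$. It follows that $Q=\mu^*E/S$ once again has rank $n-1$ and determinant $L-D$, and that the adjugate of $m$ is a homomorphism
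\[
m^\dagger:S\lra\mu^*V^*\otimes\OO_Y(D).
\]
Near $F_p$, \eqref{LocalForm} shows that $S=\OO_Y^e\oplus\OO_Y(F)$, and that $Q$ is the quotient bundle associated in \eqref{Sequence} to the section $z$. Moreover if $y$ is a local equation for $F_p$, then
\[
m=\operatorname{diag}(1,\dots,1,y),\qquad m^\dagger=\operatorname{diag}(y,\dots,y,1).
\]

Now choose $H$, $t$ and $C$ as before. Being general, $t(p)$ does not lie in $\operatorname{Im}u(p)\otimes H$ for any $p\in Z$. So the computation in \S1, applied to the last $n$ components of $t$, shows that the smooth curve $C$ meets $F_p$ in one reduced point $p'$. Along $C$ the section $\mu^*t$ lies in $S\otimes H$, and its component in $\OO_Y(F+H)$ is non-zero at $p'$. Therefore the section
\[
\tau=m^\dagger(\mu^*t|_C)\ \in\ \Gamma\big(C,\mu^*V^*\otimes\OO_C(D+H)\big)
\]
has the property that $\tau(p')$ spans $N_p\otimes\OO_C(D+H)|_{p'}$.

View $a\in H^0(S^{n-1}V)$ as a form of degree $n-1$ on $V^*$, so that $a(\tau)$ is a section of $(n-1)(D+H)$ on $C$. Given a section $h$ of $\OO_X(K_X+L)\otimes\MI{\frb^n}$, equation \eqref{Key} shows that $\tilde h|_C\cdot a(\tau)$ is a section of $\OO_C(K_C+F)$. The residue theorem then reads
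\[
\sum_{p\in Z}r_p\big(h(p)\otimes a|_{N_p}\big)=0
\]
for certain isomorphisms $r_p:\OO_X(K_X+L)|_p\otimes S^{n-1}N_p^*\to\CC$ independent of $h$ and $a$. The $r_p$ with $p\in Z_1$ define a perfect pairing between $H^0\big(\OO_{Z_1}(K_X+L)\big)$ and $\bigoplus_{p\in Z_1}S^{n-1}N_p^*$. The sections $h$ vanishing on $Z_2$ give a subspace of dimension $c_2$ in the first space, orthogonal to a subspace of codimension $c_1$ in the second. Thus $c_2\le c_1$.
\end{proof}

For the two closing remarks we return to the setting of Theorem \ref{ThmA}.

\begin{remark}\textbf{(Only the Rees valuations matter).}
In \S1 one can take for $Y$ the normalized blow-up of $\frb\cdot I_Z$ instead of a resolution. Its singular locus has dimension $\le n-2$, so a general section of the globally generated rank $n-1$ bundle $Q\otimes H$ has no zeroes there. Thus the projective curve $C$ lies in the smooth locus of $Y$, and the proof requires only that $\tilde h$ be regular on that locus. Accordingly Theorems \ref{ThmA} and \ref{ThmB} hold with $\MI{\frb^n}$ replaced by the ideal of functions $f$ such that
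\[
\operatorname{ord}_P(f)+\operatorname{ord}_P(K_{Y/X})\ \ge\ n\cdot\operatorname{ord}_P(B)
\]
for each component $P$ of $B$. These valuations occur on every log resolution, so this ideal contains $\MI{\frb^n}$. (See \cite{HS} for a comparison of the two.)

Suppose for instance that $\frb$ defines a reduced local complete intersection $W$ of pure dimension $w$. The exceptional divisor of the blow-up of $W$ is a projective bundle over $W$, and normalization is finite, so every $P$ dominates a component of $W$. The condition on $f$ is then just that it vanish to order $w+1$ along the smooth locus of $W$. Hence \cite[Theorem A]{EL} remains true for such $W$. \qed
\end{remark}

\begin{remark}\textbf{(Non-reduced zeroes).}
It is pointed out in \cite[Remark 2.4]{EL} that $Z$ may be any finite scheme, provided that in (ii) one takes a subscheme $Z_1\subseteq Z$ and its residual $Z_2$, defined by $I_{Z_2}=(I_Z:I_{Z_1})$. The present argument covers this as well, at the cost of allowing $C$ to be singular.

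Construct $Y$ by blowing up the scheme $Z$ in place of its points. The $z_i$ now form a regular sequence, so the chart used in \S1 is the complete intersection $\{z_i=x_iz_n \mid i<n\}$ in the product of a neighborhood of $p$ with $\CC^{n-1}$, and similarly for the other charts. By adjunction one still has $K_{Y/X}=(n-1)F$ near $F$. Near $p'$ the curve $C$ is isomorphic to $\{z_1=\dots=z_{n-1}=0\}$, and $F|_C$ is the Cartier divisor $\{z_n=0\}$, i.e.\ the scheme $Z$. Being a local complete intersection that is smooth off $F$, the curve $C$ is reduced. Formula \eqref{Key} holds for its dualizing sheaf $\omega_C$, and multiplication by $\tau^{n-1}$ gives an isomorphism
\[
\OO_Z(K_X+L)\ \cong\ \omega_C(Z)/\omega_C .
\]

By Rosenlicht's description of $\omega_C$ \cite[\S5.2]{Con}, a rational one-form $\eta$ lies in $\omega_{C,p'}$ if and only if for every $f\in\OO_{C,p'}$ the residues of $f\eta$ on the branches through $p'$ add up to zero. So the total residue is a linear form $r$ on $H^0\big(\OO_Z(K_X+L)\big)$ whose kernel contains no non-zero $\OO_Z$-submodule. The residue theorem on the normalization of $C$ gives $r(h|_Z)=0$ for all $h$ as in Theorem \ref{ThmB}. The pairing $(g,a)\mapsto r(ga)$ between $H^0\big(\OO_Z(K_X+L-A)\big)$ and $H^0(A\otimes\OO_Z)$ is perfect, and $g$ is orthogonal to every $a$ vanishing on $Z_1$ exactly when $I_{Z_1}\cdot g=0$, that is, when $g$ vanishes on $Z_2$. The space of such $g$ is therefore dual to $H^0(A\otimes\OO_{Z_1})$, and $v_2\le v_1$ follows as before. The analogue of (i) is the case where $A=\OO_X$ and $Z_1$ is a reduced point. \qed
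\end{remark}

\end{document}
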